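\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}[Lemma]{Corollary}
\newtheorem{Thm}[Lemma]{Theorem}
\newtheorem{Rem}[Lemma]{Remark}
\newtheorem{BSP}{Example}
\newenvironment{Bsp}{\begin{BSP}\normalfont}{\end{BSP}}

\newcommand{\PROOF}[1][]{\noindent\textsc{Proof#1:} }
\newcommand{\END}{\hfill$\square$\medskip}
\newcommand{\ENDCLAIM}{\hfill$\lozenge$\medskip}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{$\aleph_0$-categorical Structures:\\ Interpretations from One Preservation Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bodirsky and Junker characterised existential and positive existential
interpretability in an $\aleph_0$-categorical structure in terms of its
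topological monoids of self-embeddings and of endomorphisms. We give a short,
self-contained proof. It rests on one lemma, a preservation theorem for
sequences of possibly infinite length. Applied to the pair $(\id,\id)$, the
lemma yields a formula whose finitely many variables provide the coordinates of
the interpretation.
\end{abstract}

\section{Introduction}

The symmetries of an $\aleph_0$-categorical structure determine which
structures can be interpreted in it. For first-order interpretations and the
automorphism group this was shown by Ahlbrandt and Ziegler \cite{AZ}. Bodirsky
and Junker \cite[Theorems 7 and 11]{BJ} proved the analogues for existential
interpretations and self-embeddings, and for positive existential
interpretations and endomorphisms. In each case the interpretable structures are
those on which the group or monoid acts continuously, preserving the relations,
in such a way that finitely many orbits cover the universe. In the two monoid
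cases, constant maps have to be excluded from the acting monoid.

The construction of the interpretation in \cite{BJ} needs three separate
preparations. The first is a preservation theorem, derived from those of
{\L}o\'s--Tarski and Lyndon. The second is uniform continuity of the action: the
space $\End(\mf A)/\Aut(\mf A)$ is shown to be compact by K\"onig's Lemma, and
a covering argument follows. The third is a lemma producing two tuples that no
endomorphism identifies, which serve to keep the orbits apart. A later route
leads through clones and the topological Birkhoff theorem of Bodirsky and
Pinsker \cite{BP}, which was generalised by Schneider \cite{S} and by Gehrke
and Pinsker \cite{GP}. There the orbits are generated by projections. But the
passage from continuity to uniform continuity is still a separate argument with
a compact orbit space (\cite[Section 2]{BP}, \cite[Sections 4 and 5]{S}), and a
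preservation theorem is needed in addition to arrive at formulae.

The observation of this note is that the first preparation already contains the
other two. The proof of the preservation theorem by diagrams does not use that
tuples are finite. Regard $(\id,\id)$ as an infinite tuple; its orbit consists
of the pairs $(\sigma,\sigma)$. A single formula separates this orbit from the
pairs that would obstruct the construction, and a formula has only finitely many
variables. No orbit space, covering argument, clone or lemma on constant maps is
needed, and the theorem of \cite{AZ} is not used.

The method of diagrams is classical. The use of projections is taken from
Birkhoff's HSP theorem, in the form it has in \cite{BP} and
\cite[Theorem 3.3]{S}. The last step of the construction and the easy direction
follow \cite{AZ} and \cite{BJ}. Definability of invariant open sets also
appears in the more general theory of interpretations in infinitary logic; see
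Chen \cite{Ch}.

\section{Endomorphisms}

\subsection{Background}

\textbf{Notations and conventions:}
Signatures are countable and consist of relation and constant symbols. Formulae
have no parameters, and $\top$ and $\bot$ count as positive existential.
Throughout, $\mf A$ is \emph{$\aleph_0$-categorical}: it is at most countable,
and every at most countable model of its theory is isomorphic to it. Finite
structures are thus included. We write
$\Aut(\mf A)\subseteq\Emb(\mf A)\subseteq\End(\mf A)$ for the automorphisms,
self-embeddings and endomorphisms. As in \cite{BJ}, $\mf A$ is
\emph{contractible} if some endomorphism is a constant map.

Universes are discrete and their powers carry the product topology. In
particular, $\End(\mf A)$ is a closed subset of $A^A$. Maps act on the right, and
coordinatewise on sequences $u\in A^I$. The \emph{orbit} of $u$ under a set
$\Sigma$ of maps is $u^\Sigma=\{u^\sigma\mid\sigma\in\Sigma\}$. A set $X$ is
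\emph{preserved} by $\Sigma$ if $u^\Sigma\subseteq X$ for all $u\in X$, and
\emph{invariant} if it is preserved by $\Aut(\mf A)$. Sets defined by positive
existential formulae are preserved by $\End(\mf A)$.

We use two textbook facts.
\begin{itemize}
\item[\textbf{(R)}] For finite $n$, the group $\Aut(\mf A)$ has finitely many
  orbits on $A^n$, and every invariant subset of $A^n$ is definable. This is the
  Ryll-Nardzewski theorem \cite[Section 7.3]{H}.
\item[\textbf{(C)}] If a set of formulae in countably many variables has no
  solution in $\mf A$, then some finite subset has none. For otherwise, by the
  compactness and L\"owenheim--Skolem theorems, the set has a solution in an at
  most countable model of the theory of $\mf A$, and this model is isomorphic to
  $\mf A$.
\end{itemize}

\subsection{Preservation for sequences}

\begin{Lemma}\label{L}
  Let $I$ be a non-empty, at most countable set, let $C\subseteq A^I$ be closed
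  and invariant, and let $u\in A^I$. If $u^{\End(\mf A)}$ is disjoint from $C$,
  then some positive existential formula, in finitely many of the variables
  $(x_i)_{i\in I}$, is true on $u^{\End(\mf A)}$ and false on $C$.
\end{Lemma}

\PROOF
By (R), each projection of $C$ to finitely many coordinates is defined by a
formula. Let $\Gamma(x)$ be the set of these formulae. As $C$ is closed, it is
the set of solutions of $\Gamma$.

Take new variables $(z_a)_{a\in A}$. Let $\Delta(x,z)$ consist of the atomic
formulae in $z$ that hold under $z_a\mapsto a$, together with the equations
$x_i=z_{u_i}$ for $i\in I$. The solutions of $\Delta$ are the pairs
$(u^\sigma,\sigma)$ with $\sigma\in\End(\mf A)$. Hence $\Gamma\cup\Delta$ has no
solution, and by (C) neither has $\Gamma\cup\Delta_0$ for some finite
$\Delta_0\subseteq\Delta$. Then $\exists z\bigwedge\Delta_0$, where we quantify
the finitely many $z_a$ that occur, is the required formula.
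\END

For finite $I$ this gives the known preservation theorem, which is attributed to
Bodirsky and Pinsker in \cite[Proposition 2]{BJ}.

\begin{Cor}\label{P}
  Every set $X\subseteq A^n$ preserved by $\End(\mf A)$ is positive
  existentially definable.
\end{Cor}

\PROOF
By (R), $X$ is a finite union of orbits of $\Aut(\mf A)$. Apply Lemma~\ref{L} to
$C=A^n\setminus X$ and one representative $u$ of each of these orbits, and take
the disjunction of the resulting formulae.
\END

\section{Interpretations}

The \emph{basic sets} of a structure $\mf B$ are its universe, equality, its
relations and the singletons of its constants. A \emph{positive existential
interpretation} of $\mf B$ in $\mf A$ is a surjection $h:U\to B$, with
$U\subseteq A^d$ for some finite $d$, such that for each basic set
$R\subseteq B^r$ the set
\[
  h^{-1}[R]=\{(u_1,\dots,u_r)\in U^r\mid (h(u_1),\dots,h(u_r))\in R\}
  \subseteq A^{dr}
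\]
is positive existentially definable in $\mf A$. \emph{Existential
interpretations} are defined in the same way. We say that $h$ \emph{induces}
$f:\End(\mf A)\to\End(\mf B)$ if
\[
  h(u^\sigma)=h(u)^{f(\sigma)}\qquad
  \text{for all } u\in U \text{ and } \sigma\in\End(\mf A). \tag{$*$}
\]

\subsection{The positive existential case}

\begin{Thm}[{\cite[Theorem 11]{BJ}}]\label{T-pos}
  If $\mf A$ is $\aleph_0$-categorical and not contractible, the following are
  equivalent for every structure $\mf B$.
  \begin{itemize}
  \item[\textup{\textbf{(a)}}] $\mf B$ has a positive existential interpretation
    in $\mf A$.
  \item[\textup{\textbf{(b)}}] For some continuous monoid homomorphism
    $f:\End(\mf A)\to\End(\mf B)$, finitely many orbits of $f[\Aut(\mf A)]$
    cover $B$.
  \item[\textup{\textbf{(c)}}] For some continuous monoid homomorphism
    $f:\End(\mf A)\to\End(\mf B)$, finitely many orbits of $f[\End(\mf A)]$
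    cover $B$.
  \end{itemize}
  Moreover, each $f$ as in \textup{(c)} is induced by a positive existential
  interpretation and satisfies \textup{(b)}.
\end{Thm}

\PROOF
Write $E=\End(\mf A)$.

\smallskip
``(a)$\Rightarrow$(b)'': Let $h:U\to B$ be the interpretation. Since $E$
preserves $U$ and $h^{-1}[=]$, equation $(*)$ defines maps $f(\sigma):B\to B$.
They are endomorphisms because $E$ preserves $h^{-1}[R]$ for every basic set $R$.
By $(*)$, $f$ is a monoid homomorphism. It is continuous because
$h(u)^{f(\sigma)}$ depends only on the finite tuple $u^\sigma$. By (R), $U$ is a
finite union of orbits of $\Aut(\mf A)$, and $h$ maps these onto orbits of
$f[\Aut(\mf A)]$.

\smallskip
``(b)$\Rightarrow$(c)'' is trivial.

\smallskip
``(c)$\Rightarrow$(a)'': Let $\bar b=(b_1,\dots,b_k)$ list elements whose orbits
cover $B$.

\medskip\noindent
\textsc{Claim:} There is a finite non-empty set $F\subseteq A$ such that
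\begin{itemize}
\item[(1)] if $\sigma,\tau\in E$ agree on $F$, then
  $\bar b^{f(\sigma)}=\bar b^{f(\tau)}$;
\item[(2)] no $\sigma\in E$ is constant on $F$.
\end{itemize}

\PROOF[ of the Claim]
View $A^A\times A^A$ as $A^I$, where $I$ is the disjoint union of two copies of
$A$, and put
\[
  C=\big\{(\sigma,\tau)\in E\times E \;\big|\;
     \bar b^{f(\sigma)}\neq\bar b^{f(\tau)}\big\}
  \;\cup\;\big\{(\kappa,\kappa)\;\big|\;\kappa:A\to A\text{ constant}\big\}.
\]
The first set is closed because $E$ is closed and
$\sigma\mapsto\bar b^{f(\sigma)}$ is locally constant. It is invariant because
$f$ sends automorphisms to bijections. The second set is clearly closed and
invariant. The orbit of $(\id,\id)$ under $E$ is
$\{(\sigma,\sigma)\mid\sigma\in E\}$, and it is disjoint from $C$ since $\mf A$
is not contractible.

Let $\varphi$ be the formula given by Lemma~\ref{L}. Choose a finite non-empty
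$F\subseteq A$ that contains the indices of its free variables, from both copies
of $A$. If two maps both agree on $F$ with some $\sigma\in E$, then the pair they
form satisfies $\varphi$, as $(\sigma,\sigma)$ does, and so lies outside $C$.
For the pair $(\sigma,\tau)$ this is (1), and for pairs $(\kappa,\kappa)$ it is
(2).
\ENDCLAIM

Let $\pi_1,\dots,\pi_k:F^k\to F$ be the projections, regarded as tuples in $A^d$
with $d=|F|^k$. Define
\[
  U=\pi_1^E\cup\dots\cup\pi_k^E,\qquad
  h:U\to B,\quad \pi_i^\sigma\mapsto b_i^{f(\sigma)}.
\]
To see that $h$ is well defined, suppose $\pi_i^\sigma=\pi_j^\tau$, that is,
$a_i^\sigma=a_j^\tau$ for all $(a_1,\dots,a_k)\in F^k$. Taking
$a_1=\dots=a_k$ shows that $\sigma$ and $\tau$ agree on $F$. If $i\neq j$, then
$a_i$ can be varied while $a_j$ stays fixed, so $\sigma$ is constant on $F$,
contrary to (2). Thus $i=j$, and (1) gives $b_i^{f(\sigma)}=b_j^{f(\tau)}$.

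The map $h$ is onto by the choice of $\bar b$. The set $U$ is preserved by $E$,
and $(*)$ holds because $f$ is a homomorphism. Every basic set $R$ of $\mf B$ is
preserved by $f[E]$, so $(*)$ shows that $h^{-1}[R]$ is preserved by $E$. By
Corollary~\ref{P}, $h$ is a positive existential interpretation. It induces $f$,
so $f$ satisfies (b) by the first part of the proof.
\END

\subsection{The existential case}

This case needs no further construction.

\begin{Thm}[{\cite[Theorem 7]{BJ}}]\label{T-ex}
  Suppose that $\mf A$ is $\aleph_0$-categorical and $|A|\geq 2$. Then the
  conclusions of Theorem~\ref{T-pos} hold with $\Emb(\mf A)$ in place of
  $\End(\mf A)$ and ``existential'' in place of ``positive existential''. The
  target of $f$ remains $\End(\mf B)$.
\end{Thm}

\PROOF
Expand $\mf A$ to $\mf A^+$ by $\neq$ and by the complements of its relations.
Then $\mf A^+$ is $\aleph_0$-categorical, $\Aut(\mf A^+)=\Aut(\mf A)$ and
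$\End(\mf A^+)=\Emb(\mf A)$. As $|A|\geq2$, no embedding is constant. Moving
negations to the atomic formulae shows that the existentially definable sets of
$\mf A$ are exactly the positive existentially definable sets of $\mf A^+$. Now
apply Theorem~\ref{T-pos} to $\mf A^+$.
\END

\subsection{The contractible case}

Bodirsky and Junker asked what happens if both structures are contractible. For
bi-interpretability this has been answered by Feller and Pinsker
\cite[Proposition 39]{FP}. A small change of the set $C$ gives the corresponding
statement for interpretability. It can also be obtained from \cite{BP} by passing
to clones of essentially unary functions, so only the proof is offered as new.

\begin{Thm}\label{T-con}
  Let $\mf A$ be any $\aleph_0$-categorical structure. A monoid homomorphism
  $f:\End(\mf A)\to\End(\mf B)$ is induced by a positive existential
  interpretation if and only if it is continuous, it sends constant maps to
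  constant maps, and finitely many orbits of its image cover $B$.
\end{Thm}

\PROOF
``$\Longrightarrow$'': The proof of (a)$\Rightarrow$(b) above made no assumption
on constant maps. If $\sigma$ is constant, then $u^\sigma$ does not depend on
$u\in U$, so $f(\sigma)$ is constant by $(*)$.

\smallskip
``$\Longleftarrow$'': In the definition of $C$, use only those constant maps
$\kappa$ that are not endomorphisms. They form an invariant set, which is closed
because the constant maps form a closed discrete subspace of $A^A$. The orbit of
$(\id,\id)$ is again disjoint from $C$. We obtain (1) as before, and (2) becomes:
if $\sigma\in E$ agrees on $F$ with a constant map $\kappa$, then $\kappa\in E$.

Property (2) was only used for $\pi_i^\sigma=\pi_j^\tau$ with $i\neq j$. In that
case $\sigma$ and $\tau$ agree on $F$ with a constant map $\kappa$, which now lies
in $E$. By (1), and because $f(\kappa)$ is constant,
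\[
  b_i^{f(\sigma)}=b_i^{f(\kappa)}=b_j^{f(\kappa)}=b_j^{f(\tau)}.
\]
So $h$ is still well defined, and the rest of the proof is unchanged.
\END

\section{An example}

The condition on constant maps in Theorem~\ref{T-con} cannot be replaced by the
assumption that $\mf B$ is contractible.

\begin{Bsp}
Let $\mf A=(\mathbb N,=)$ and $\mf B=(\{0,1\},=)$. Both are contractible, and the
trivial homomorphism satisfies condition (b) of Theorem~\ref{T-pos}. Suppose that
$h:U\to B$ is a positive existential interpretation, and let $u\in U$. Move $u$
by permutations to three tuples with pairwise disjoint sets of entries. Two of
them, $v$ and $w$, satisfy $h(v)=h(w)$. Some map $\mathbb N\to\mathbb N$ sends $v$
to $u$ and $w$ to $(0,\dots,0)$. This map is an endomorphism and so preserves
$h^{-1}[=]$, whence $h(u)=h(0,\dots,0)$. Thus $h$ is constant, which contradicts
surjectivity.
\END
\end{Bsp}

\section{Concluding remarks}

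Both characterisations of \cite{BJ} have been derived from (R) and (C) through
Lemma~\ref{L}, which is applied in two ways:
\begin{itemize}
\item to finite tuples, where it supplies the formulae of the interpretation;
\item to the pair $(\id,\id)$, where it supplies the finite set $F$ and with it
  the dimension $|F|^k$.
\end{itemize}
Compactness is therefore still present. It is used once, as the compactness
theorem of first-order logic, at the point where the preservation theorem
requires it anyway.

\end{document}
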